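\documentclass{amsart}
\usepackage{amssymb}
\usepackage{enumitem}

\newtheorem{thm}{Theorem}[section]
\newtheorem{thmA}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{quest}[thm]{Question}
\numberwithin{equation}{section}

\newcommand{\F}{\mathbb{F}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Sq}{\operatorname{Sq}}
\newcommand{\rk}{\operatorname{rank}}

\begin{document}

\title{Unbounded codimension of universal closed manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $e_n$ be the least $q$ such that a single closed $(n+q)$-manifold contains every closed connected $n$-manifold. Ding, Wang and Yao asked for its value and proved that $e_n\geq 2$ for most $n$. We show that $e_n$ tends to infinity, and in fact that $e_n\geq n^{1/2-o(1)}$. The bound holds even if only smooth simply connected manifolds have to be embedded and arbitrary topological embeddings are allowed. The examples are built from long chains of blocks glued in the manner of Ghys.
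\end{abstract}

\maketitle

\section{Introduction}

In \cite{DWY}, F. Ding, S. Wang and J. Yao asked how far Whitney's embedding theorem can be improved if the sphere $S^{2n}$ is replaced by another closed manifold, which must be the same for all the $n$-manifolds to be embedded. The problem has several versions, according to:
\begin{itemize}
\item[(1)] Which manifolds have to be embedded: all of them, the smooth ones, the simply connected ones, etc.
\item[(2)] Which embeddings are allowed: smooth, locally flat or merely topological.
\end{itemize}

Our concern is with lower bounds, so we make the choices that give the strongest statement. The manifolds to be embedded will be smooth and simply connected, the ambient manifold will be topological, and an \emph{embedding} will be any homeomorphism onto a subspace.

\begin{defn}[Universal manifold]
A closed manifold $W$ is \emph{$n$-universal} if every closed connected $n$-manifold embeds in $W$. The least value of $\dim W-n$ among $n$-universal manifolds is denoted by $e_n$.
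\end{defn}

The following results are collected or proved in \cite{DWY}, for smooth or topologically flat embeddings:
\begin{itemize}
\item Whitney's theorem gives $e_n\leq n$. Moreover $e_0=e_1=0$ and $e_2=1$.
\item Every closed $3$-manifold embeds in $S^5$, while A. Kawauchi \cite{Kawauchi} and T. Shiomi \cite{Shiomi} showed that no closed $4$-manifold contains them all. Thus $e_3=2$.
\item If $n$ is composite and is not a power of $2$, then $e_n\geq2$, already for smooth simply connected manifolds \cite[Theorem 4.1]{DWY}. The authors expect the same for the remaining $n\geq5$.
\end{itemize}

These lower bounds rely on the fact that a hypersurface separates locally, and we have found no published value of $n$ with $e_n\geq3$. This leaves open whether some fixed codimension suffices in all dimensions. We show that it does not.

\begin{thmA}\label{Thm1}
For every sufficiently large $n$ there are closed simply connected smooth $n$-manifolds $M_1,M_2,\dots$ with the following property. If $W$ is a compact topological manifold and
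\[
\dim W\leq n+\sqrt n\cdot 8^{-\sqrt{\log_2 n}},
\]
then only finitely many of the $M_d$ embed in $W$, even after removing a point from each of them. In particular $e_n\geq n^{1/2-o(1)}$ in every version of the problem.
\end{thmA}

This confirms the expectation of \cite{DWY} for all large $n$. It does not determine $e_n$, since we do not improve the upper bound.

The examples were suggested by the work of C. Meni\~no Cot\'on \cite{Menino} on the manifolds introduced by E. Ghys in \cite[pp. 396--399]{Ghys}. There, blocks are glued in a row along tubular neighborhoods of loops. The relations between neighboring blocks make the topology remember the whole row, and this information is played against the compactness of the ambient manifold. We use the same principle with finite rows glued along $2$-spheres. What is remembered now is the spectrum of a linear recurrence along the row: there are cohomology classes with $xu=\lambda yu$, and the number of eigenvalues $\lambda$ grows with the length. In Section 2 we prove that a fixed closed manifold cannot carry $c$ such relations with generic eigenvalues unless the $c$ highest Steenrod squares of $u$ satisfy a vanishing condition. In Section 3 we force suitable multiples of $x$ and $y$ to extend to the ambient manifold, by encoding them in Stiefel--Whitney classes.

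Other ideas are also borrowed. Choosing a cup product structure outside an algebraic set is the strategy of \cite{DWY}. The treatment of topological embeddings by Steenrod squares is due to R. Thom \cite{Thom}. A link between cones of cohomology classes and semilinear Steenrod squares appears in the work of Carlson, Langer and Yal\c{c}\i n on group cohomology, see \cite{Yalcin}.

\section{Ghys chains and coherent relations}

Homology, cohomology and Chern classes have coefficients in $\F_2$, unless another field $\Bbbk$ of characteristic $2$ is displayed. The algebraic closure of $\F_2$ is denoted by $\F$, and evaluation on the fundamental class by $\int$. The total Steenrod square is extended to coefficients in $\Bbbk$ by $\Sq(u\otimes a)=\Sq u\otimes a^2$. The Cartan formula still holds and the top square is still the cup square, but $\Sq^0$ is now the Frobenius map on the coefficients.

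If $M$ is a closed connected $n$-manifold, $M^\circ$ denotes $M$ minus a point. Recall that $H^k(M^\circ)=H^k(M)$ for $k<n$ and $H^k_c(M^\circ)=H^k(M)$ for $k>0$.

Let $P=\CP^3\times S^2$, so that $w(P)=1$. Let $H$ and $S$ be the Hopf line bundles of the two factors, with Chern classes $h$ and $\sigma$. The $SU(3)$-bundle $H\oplus S\oplus(H\otimes S)^{-1}$ has $c_2=h^2+h\sigma$, and hence $\int c_2h^2=1$.

Let $B=P\#P$. The two collapse maps $B\to P$ give two classes $h,h'\in H^2(B)$ and two $SU(3)$-bundles $\xi,\xi'$. Set $x=c_2(\xi)$ and $y=c_2(\xi')$, and let $\ell,\ell'\in H_2(B)$ be Poincar\'e dual to $xh$ and $yh'$. Then
\[
xh'=yh=0,\qquad h(\ell)=h'(\ell')=1,\qquad h(\ell')=h'(\ell)=0 .
\]
Since $B$ is simply connected and spin, $\ell+\ell'$ and $\ell'$ are represented by disjoint embedded $2$-spheres $\alpha$ and $\beta$ with framed normal bundles. The complement $V$ of their tubular neighborhoods is the \emph{fundamental block}. Its boundary consists of two copies $T_\alpha,T_\beta$ of $S^2\times S^5$.

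\begin{defn}[Ghys chain]
For $d\geq1$, the \emph{Ghys chain} of length $d$ is the closed smooth $8$-manifold
\[
G_d=(D^3\times S^5)\cup_\partial V_1\cup_\partial\cdots\cup_\partial V_d\cup_\partial(S^2\times D^6).
\]
Here the $V_k$ are copies of $V$, and the component $T_\beta$ of $V_k$ is identified with the component $T_\alpha$ of $V_{k+1}$. All the identifications are given by the framings.
\end{defn}

\begin{prop}\label{p:chain}
The manifold $G_d$ is simply connected and $w(G_d)=1$. It carries two $SU(3)$-bundles $\xi,\xi'$ whose second Chern classes $x,y$ have the following property. There is a set $\Sigma_d\subset\F$ with at least $d-1$ elements such that, for each $\lambda\in\Sigma_d$, some $u_\lambda\in H^2(G_d;\F)$ satisfies
\[
(x+\lambda y)\,u_\lambda=0,\qquad (x+\lambda^2y)\Sq u_\lambda\in H^8(G_d;\F)\setminus\{0\}.
\]
\end{prop}

\begin{proof}
Take copies $B_1,\dots,B_d$ of $B$, with spheres $\alpha_k,\beta_k$. To the top of $\bigsqcup B_k\times[0,1]$ attach a $3$-handle along $\alpha_1$, and a copy of $S^2\times D^6\times[0,1]$ joining $\beta_k$ to $\alpha_{k+1}$ for each $k<d$. The result is a simply connected cobordism $\Omega$ from $\bigsqcup B_k$ to $G_d$. Up to homotopy, it is obtained from $\bigsqcup B_k$ by attaching cells of dimensions $1$ and $3$, and from $G_d$ by attaching cells of dimension at least $6$. Thus $G_d$ is simply connected and, setting $\beta_0=0$,
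\[
H_2(G_d)=H_2(\Omega)=\Bigl(\bigoplus\nolimits_k H_2(B_k)\Bigr)\Big/\bigl(\alpha_k=\beta_{k-1},\ 1\leq k\leq d\bigr).
\]
Restriction from $\Omega$ to $\bigsqcup B_k$ is injective on cohomology in degrees other than $1$ and $3$. Since $w(B)=1$, $w_1(\Omega)=0$ and $w_3(\Omega)=\Sq^1w_2(\Omega)$, we get $w(\Omega)=1$ and so $w(G_d)=1$. Every $SU(3)$-bundle on $S^2$ is trivial, hence $\xi$ and $\xi'$ extend over $\Omega$ and can be restricted to $G_d$.

Let $\zeta\in\F$ satisfy $\zeta^{2d+1}=1$ and $\zeta\neq1$. Put $\lambda=\zeta+\zeta^{-1}$ and $a_k=\zeta^k+\zeta^{-k}$. Then
\[
a_0=0,\qquad a_{d+1}=a_d,\qquad a_{k-1}+a_{k+1}=\lambda a_k,\qquad a_1+\dots+a_d=1 .
\]
The class $(a_{k-1}+a_k)h+a_kh'$ on $B_k$ takes the value $a_{k-1}$ on $\alpha_k$ and $a_k$ on $\beta_k$. These classes therefore extend to a class $u$ on $\Omega$, which we restrict to $G_d$. Since $[G_d]=\sum[B_k]$ in $H_8(\Omega)$,
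\[
yu\cap[G_d]=\sum_{k=1}^da_k\beta_k,\qquad
xu\cap[G_d]=\sum_{k=1}^d(a_{k-1}+a_k)(\beta_{k-1}+\beta_k)=\lambda\sum_{k=1}^da_k\beta_k .
\]
It follows that $(x+\lambda y)u=0$ on $G_d$ and that $\int yu^2=\sum a_k^2=1$.

Applying $\Sq^0$ to the first relation gives $(x+\lambda^2y)\Sq^0u=0$. The class $(x+\lambda^2y)\Sq^1u$ lies in $H^7(G_d;\F)=0$. Finally, $\int(x+\lambda^2y)u^2=\lambda+\lambda^2$. As $\zeta$ varies, $\lambda$ takes $d$ distinct nonzero values, and we let $\Sigma_d$ consist of those different from $1$.
\end{proof}

On a product of chains several relations of this kind hold at once, and they are compatible at the cochain level. We express this in the bounded below derived category of sheaves of $\Bbbk$-vector spaces on a manifold $Y$, see \cite[Chapter II]{KS}. There, a class $f\in H^k(Y;\Bbbk)$ is a morphism $\Bbbk\to\Bbbk[k]$, and it fits in a distinguished triangle
\[
E(f)\xrightarrow{\ \epsilon\ }\Bbbk\xrightarrow{\ f\ }\Bbbk[k]\longrightarrow E(f)[1].
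\]
The pair $(E(f),\epsilon)$ is unique up to isomorphism.

\begin{defn}[Coherent annihilation]
Let $f_1,\dots,f_c\in H^*(Y;\Bbbk)$ be homogeneous of positive degree. A class $u\in H^a_c(Y;\Bbbk)$ is \emph{coherently annihilated} by $f_1,\dots,f_c$ if it lies in the image of
\[
(\epsilon_1\otimes\dots\otimes\epsilon_c)_*:H^a_c\bigl(Y;E(f_1)\otimes\dots\otimes E(f_c)\bigr)\longrightarrow H^a_c(Y;\Bbbk).
\]
\end{defn}

For $c=1$ this just says that $f_1u=0$. We shall use the following properties.
\begin{enumerate}[label=\textbf{P.\arabic*}]
\item\label{P1} If $f_ju_j=0$ on closed manifolds $Y_j$, and $u'$ is any class on a further closed factor, then $u_1\times\dots\times u_c\times u'$ is coherently annihilated by the pullbacks of the $f_j$. Indeed, the cross product of the lifts is a lift. Likewise, coherent annihilation is preserved by pullback under maps of closed manifolds.
\item\label{P2} Each $f_j$ may be replaced by a homogeneous multiple $\Gamma_jf_j$. Indeed $\Gamma_jf_j\circ\epsilon_j=0$, so $\epsilon_j$ factors through $E(\Gamma_jf_j)$.
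\item\label{P3} If $a>0$ and $u\in H^a(M;\Bbbk)$ is coherently annihilated, then so is the corresponding class in $H^a_c(M^\circ;\Bbbk)$. Indeed, the stalks of $\bigotimes E(f_j)$ have no cohomology in positive degrees, so a lift of $u$ vanishes at the removed point.
\end{enumerate}

The next proposition is where compactness of the ambient manifold enters.

\begin{prop}\label{p:obstruction}
Let $W$ be a closed topological manifold and let $x_j,y_j\in H^{k_j}(W)$, with $k_j>0$ and $1\leq j\leq c$. There is a nonzero polynomial $F\in\F[t_1,\dots,t_c]$ with the following property. If $\lambda\in\F^c$, $F(\lambda)\neq0$, and $u\in H^b(W;\F)$ is coherently annihilated by the classes $x_j+\lambda_jy_j$, then
\[
h_1\cdots h_c\,\Sq^{b-i}u=0
\]
for all $0\leq i<c$ and all $h_j\in\F x_j+\F y_j$.
\end{prop}

Its proof rests on a vanishing statement which involves no parameters.

\begin{lemma}\label{l:vanishing}
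If $u\in H^b(W;\Bbbk)$ is coherently annihilated by $f_1,\dots,f_c$, then $f_1\cdots f_c\,\Sq^{b-i}u=0$ for $0\leq i<c$.
\end{lemma}

\begin{proof}
Let $E$ be a complex of sheaves on $W$. The pullback of $E\otimes E$ to $W\times S^{c-1}$ has an involution which exchanges the two factors and covers the antipodal map. It therefore descends to a complex $\Pi(E)$ on $W\times\RP^{c-1}$. The (nonadditive) functor $\Pi$ preserves quasi-isomorphisms, so it acts on the derived category. It commutes with tensor products, and $\Pi(\Bbbk[b])=\Bbbk[2b]$. If $\tau$ is the first Stiefel--Whitney class of the double cover, then
\begin{equation}\label{e:steenrod}
\Pi(u)=\sum_{i=0}^{c-1}\Sq^{b-i}u\times\tau^i .
\end{equation}
For $\Bbbk=\F_2$ this is Steenrod's definition of the squares, because $\Pi(u)$ is the restriction to the diagonal of the natural equivariant extension of $u\times u$, see \cite[Section 4.L]{Hatcher}. The general case follows: $\Pi(au)=a^2\Pi(u)$ for $a\in\Bbbk$, and $\Pi(u+u')-\Pi(u)-\Pi(u')$ is the transfer of the pullback of $uu'$ to the double cover, which is zero.

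Cover $\RP^{c-1}$ by its $c$ standard affine charts $O_1,\dots,O_c$, and let $Z_j$ be the complement of $W\times O_j$. Consider the morphisms
\[
\phi_j=f_j\circ\Pi(\epsilon_j):\Pi(E(f_j))\longrightarrow\Bbbk[\deg f_j].
\]
The double cover is trivial over $O_j$. Hence, on $W\times O_j$, the morphism $\phi_j$ is the pullback of $(f_j\circ\epsilon_j)\otimes\epsilon_j=0$. By the localization triangle, $\phi_j$ factors through $\Pi(E(f_j))\otimes\Bbbk_{Z_j}$. The sets $Z_j$ have empty intersection, so
\[
f_1\cdots f_c\circ\Pi(\epsilon_1\otimes\dots\otimes\epsilon_c)=\phi_1\otimes\dots\otimes\phi_c=0 .
\]
Since $u$ factors through $\epsilon_1\otimes\dots\otimes\epsilon_c$, we obtain $f_1\cdots f_c\,\Pi(u)=0$. Now use \eqref{e:steenrod} and the K\"unneth formula.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:obstruction}]
Let $\Lambda=\F[t_1,\dots,t_c]$. Let $\mathcal S$ be the Alexander--Spanier resolution of the constant sheaf $\F_2$ on $W$, and represent $x_j,y_j$ by cocycles $\hat x_j,\hat y_j$ in $\Gamma(W,\mathcal S)$. Define
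\[
E_j=\bigl(\F_2\oplus\mathcal S[k_j-1]\bigr)\otimes\Lambda,\qquad \partial(a,s)=\bigl(0,\ a(\hat x_j+t_j\hat y_j)+\partial s\bigr),
\]
and $C=\Gamma(W,\mathcal S\otimes E_1\otimes_\Lambda\dots\otimes_\Lambda E_c)$. These are sections of fine sheaves, and taking sections commutes with direct sums because $W$ is compact. So $C$ is a complex of free $\Lambda$-modules. For any homomorphism from $\Lambda$ to a field $\Bbbk$, the complex $C\otimes_\Lambda\Bbbk$ computes $H^*(W;\bigotimes E(x_j+t_jy_j))$, and the projection $C\to\Gamma(W,\mathcal S)\otimes\Lambda$ induces $(\epsilon_1\otimes\dots\otimes\epsilon_c)_*$.

The complex $C$ has a filtration with $2^c$ quotients, each computing a shift of $H^*(W)\otimes\Lambda$. Hence $H^*(C)$ is a finitely generated $\Lambda$-module. Choose $F\neq0$ such that it becomes free over $\Lambda'=\Lambda[1/F]$, and put $C'=C\otimes_\Lambda\Lambda'$.

Suppose that $F(\lambda)\neq0$. Multiplication by $t_1-\lambda_1$ is injective on $C'$ and on $H^*(C')$, so $H^*(C'/(t_1-\lambda_1))=H^*(C')/(t_1-\lambda_1)$. Repeating this with the other variables, we see that $H^*(C')$ maps onto the cohomology of the specialization of $C'$ at $\lambda$. Therefore $u$ is the value at $\lambda$ of a class $u(t)\in H^b(W)\otimes\Lambda'$ which is coherently annihilated by the $x_j+t_jy_j$ over the field $\Bbbk=\F(t_1,\dots,t_c)$. By Lemma~\ref{l:vanishing}, for $i<c$,
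\[
\sum_{S\subset\{1,\dots,c\}}\ \prod_{j\in S}t_j\cdot\Bigl(\prod_{j\notin S}x_j\prod_{j\in S}y_j\cdot\Sq^{b-i}u(t)\Bigr)=0 .
\]
In a basis of $H^*(W)$, the coordinates of each bracket are squares in $\Bbbk$. The monomials $\prod_{j\in S}t_j$ are linearly independent over the subfield of squares, so every bracket vanishes. Evaluating at $\lambda$ gives the result.
\end{proof}

Finally, we need to push classes forward along an embedding which may be wild. Apart from its last assertion, the next lemma goes back to \cite{Thom}.

\begin{lemma}\label{l:thom}
Let $M$ be a closed connected smooth $n$-manifold, $W$ a closed $(n+q)$-manifold and $\iota:M^\circ\to W$ an embedding. There are a linear map $\iota_!:H^*_c(M^\circ)\to H^{*+q}(W)$ and a class $\nu=1+\nu_1+\dots+\nu_q$, with $\nu_i\in H^i(M^\circ)$, such that
\[
\int\iota_!u=\int u,\qquad a\cdot\iota_!u=\iota_!(\iota^*a\cdot u),\qquad \Sq\iota_!u=\iota_!(\nu\Sq u),
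\]
and $\nu\,w(M)\in\iota^*H^*(W)$. If $u\in H^*_c(M^\circ;\F)$ is coherently annihilated by $\iota^*f_1,\dots,\iota^*f_c$, then $\iota_!u$ is coherently annihilated by $f_1,\dots,f_c$.
\end{lemma}

\begin{proof}
Identify $M^\circ$ with its image. It is locally compact, hence closed in some open set $O\subset W$. Manifolds are absolute neighborhood retracts, so after shrinking $O$ there is a retraction $\rho:O\to M^\circ$ such that $\iota\rho$ is homotopic to the inclusion $O\to W$.

Alexander duality identifies $H^{q+i}(O,O\setminus M^\circ)$ with the locally finite homology of $M^\circ$ in degree $n-i$. Let $\theta\in H^q(O,O\setminus M^\circ)$ correspond to the fundamental class. By Poincar\'e duality, $a\mapsto\rho^*a\cdot\theta$ is an isomorphism from $H^*(M^\circ)$ to $H^{*+q}(O,O\setminus M^\circ)$. Define $\nu$ by $\Sq\theta=\rho^*\nu\cdot\theta$. It stops in degree $q$ because $\theta$ has degree $q$.

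If $u$ has compact support then so has $\rho^*u\cdot\theta$, and we let $\iota_!u$ be its extension by zero. The three displayed formulas follow from the definitions and the Cartan formula. Since $f_j|_O=\rho^*\iota^*f_j$, the same recipe takes a lift of $u$ to a lift of $\iota_!u$, which proves the last assertion.

Let $v(W)$ and $v(M)$ be the Wu classes. For all $u\in H^*_c(M^\circ)$,
\[
\int\iota^*v(W)\,u=\int\Sq\iota_!u=\int\nu\Sq u=\int v(M)\,(\Sq^{-1}\nu)\,u ,
\]
where $\Sq^{-1}$ is the inverse of the total square. Thus $\iota^*v(W)=v(M)\Sq^{-1}\nu$, and Wu's formula gives $\iota^*\Sq v(W)=w(M)\,\nu$.
\end{proof}

\section{Realization of the relations by characteristic classes}

To apply Proposition~\ref{p:obstruction}, the classes $x$ and $y$ of the chains must come from the ambient manifold. Lemma~\ref{l:thom} only provides $\nu\,w(M)$, where $\nu$ is unknown. We shall encode many chains in $w(M)$, in such a way that $\nu$ can hide only a few of them. The outcome is the following.

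\begin{prop}\label{p:main}
Let $s\geq3$, $q=2^{s^2-4}$ and $n\geq100\,s^5\,2^{2s^2+3s}$. There are closed simply connected smooth $n$-manifolds $M_1,M_2,\dots$ such that, for any closed topological $(n+q)$-manifold $W$, only finitely many of the $M_d^\circ$ embed in $W$.
\end{prop}

Throughout this section $s$, $q$ and $n$ are as above, and
\[
r=s^2,\qquad Q=2^r=16q,\qquad m=Q/2-1,\qquad L=2^{2s}Q,\qquad R=2^{3s+2}.
\]
On a product $Y=G_d^m\times S^p$, we write $\xi_j,\xi'_j,x_j,y_j$ for the bundles and classes coming from the $j$-th factor, and $\omega$ for the nonzero class of top degree. Their pullbacks keep the same names.

\begin{lemma}\label{l:core}
For each $d$ there are a closed simply connected smooth $n$-manifold $M=M_d$ and a map $M\to Y=G_d^m\times S^p$, with $2\leq p\leq9$, having the following property. Let $A\subset H^*(M^\circ)$ be a graded subring which contains $\nu\,w(M)$ for some $\nu=1+\nu_1+\dots+\nu_q$, $\nu_i\in H^i(M^\circ)$. Then there are a set $J\subset\{1,\dots,m\}$ and homogeneous classes $g\in A$ and $\Gamma_j\in H^*(M^\circ)$, $j\in J$, such that:
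\begin{enumerate}[label=\textbf{A.\arabic*}]
\item\label{A1} $J$ has at least $m-q/2$ elements.
\item\label{A2} $\Gamma_jx_j$ and $\Gamma_jy_j$ belong to $A$ for all $j\in J$.
\item\label{A3} $g\,\omega\prod_{j\in J}\Gamma_j$ is the nonzero element of $H^n_c(M^\circ)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We build $M$ in the first two steps and study $A$ in the other three.

\medskip
\textbf{Step 1: A bundle over a product.}

Let $X=Y\times\CP^{N_1}\times\dots\times\CP^{N_r}$, where each $N_i+1$ is a multiple of $L$ to be chosen later. Let $z_1,\dots,z_r$ be the generators of the cohomology of the projective factors. We also regard them as the variables of a polynomial ring $\F_2[z]$. The \emph{weight} of a class is half its degree, so that each $z_i$ has weight $1$.

Let $U_0$ be the space of linear forms in the $z_i$, which has $Q$ elements. Arrange the variables in an $s\times s$ array. Let $U_1,\dots,U_{2s}\subset U_0$ be the subspaces spanned by the variables outside one row or outside one column. Each has $2^{-s}Q$ elements, and
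\begin{equation}\label{e:lines}
\bigcap\{U_l: 1\leq l\leq 2s,\ z_i\in U_l\}=\{0,z_i\}.
\end{equation}

For each nonzero $v\in U_0$, choose a complex line bundle $\LL_v$ on $X$ with $c_1=v$. Fix $2m$ distinct nonzero forms $v_1,v'_1,\dots,v_m,v'_m$. Let $\kappa\equiv1\pmod 4$, with $5\leq\kappa\leq L+1$, be another integer to be chosen later. Define bundles $\mu_v$ of rank $\kappa$ as follows: $\mu_{v_j}=\xi_j\oplus\mathbb C^{\kappa-3}$, $\mu_{v'_j}=\xi'_j\oplus\mathbb C^{\kappa-3}$, and the remaining one is trivial. Set
\[
\eta=\bigoplus_{0\neq v\in U_0}\LL_v\otimes\mu_v\ \oplus\ \bigoplus_{l=1}^{2s}\ \bigoplus_{0\neq v\in U_l}\LL_v^{\oplus2^{s+l}} .
\]
Its complex rank is $\kappa(Q-1)$ plus a number depending only on $s$, and it is at most $2LQ$. Modulo classes of positive degree from $Y$, its top Chern class is a product of nonzero linear forms, which we call $D\in\F_2[z]$.

\medskip
\textbf{Step 2: The manifold.}

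The zero set of a generic section of $\eta$ has dimension
\[
8m+p+2\sum N_i-2\rk\eta .
\]
Since $Q-1$ is odd, as $\kappa$ varies the number $2\kappa(Q-1)$ runs through all the residues modulo $2L$ in one class modulo $8$. So we can choose $p$ and $\kappa$ in such a way that this dimension is congruent to $n$ modulo $2L$. It equals $n$ when $\sum(N_i+1)$ is a certain multiple of $L$, which is at least $n/2$. Put
\[
N_*=40\,s^3\,2^{3s}Q^2 .
\]
By hypothesis $n/2\geq r(N_*+2L)$, so we can arrange that the dimension is $n$ and that $N_i\geq N_*$ for all $i$.

The stable tangent bundle of the zero set is pulled back from $TX-\eta$. Recall that a map from a closed $n$-manifold to a finite complex, covered by a map of the stable normal bundle, is normally bordant to an $\lfloor n/2\rfloor$-connected one \cite[Theorem 1.2]{Wall}. Let $M\to X$ be obtained in this way from the zero set. Then $M$ is connected and simply connected, and $H^k(M)=H^k(X)$ for $k\leq q$. The bordism does not change the image of the fundamental class, so for $f\in\F_2[z]$,
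\begin{equation}\label{e:integral}
\int_M\omega f=\text{the coefficient of }z_1^{N_1}\cdots z_r^{N_r}\text{ in }Df .
\end{equation}
Moreover $w(Y)=1$, and hence
\begin{equation}\label{e:w}
w(M)\,w(\eta)=w(X)=\prod_i(1+z_i)^{N_i+1}.
\end{equation}

Let $I\subset H^*(M^\circ)$ be the ideal generated by the classes of positive degree from $Y$. Then $I\omega=0$. Every element of $I$ has zero $R$-th power, because $I$ is generated by classes from the single factors $G_d$ and $S^p$, and $R>8$ is a power of $2$.

\medskip
\textbf{Step 3: Recovering the variables.}

Let $A_0\subset\F_2[z]$ be the graded subring of polynomials whose image lies in $A$. We claim that there is a nonzero homogeneous polynomial $\Theta$, of weight at most $2s^3RQ$, with
\begin{equation}\label{e:conductor}
\Theta\cdot\F_2[z_1^R,\dots,z_r^R]\subset A_0 .
\end{equation}

The ring $A$ is closed under truncation, and under inversion of elements with constant term $1$. Let $\nu'=1+\nu_2+\nu_4+\dots+\nu_q$. Since $w(M)$ has only terms of even degree, $\nu'w(M)\in A$.

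Set $\delta_l=\prod_{v\in U_l}(1+v)$. The polynomial $\prod_{v\in U_l}(T+v)$ is additive in $T$, so it involves only the powers $T^{2^k}$ (its coefficients are the Dickson invariants). The nonconstant terms of $\delta_l$ therefore have weights in the interval $[|U_l|/2,|U_l|)$. The Chern classes $c_k(\mu_v)$, $k>0$, have zero fourth power, so \eqref{e:w} gives
\[
w(M)^{-4}=\delta_0^{4\kappa}\cdot\prod_{l=1}^{2s}\delta_l^{2^{s+l+2}}\cdot w(X)^{-4}.
\]
The weights of the nonconstant terms of the relevant classes are as follows:
\[
\begin{array}{c|c|c|c|c}
(\nu')^4&\delta_0^4&\delta_0^{4(\kappa-1)}&\delta_l^{2^{s+l+2}}&w(X)^{-4}\\[2pt] \hline
\rule{0pt}{11pt}\leq2q&[2Q,4Q)&\geq4Q&[2^{l+1}Q,2^{l+2}Q)&\geq2^{2s+2}Q
\end{array}
\]
Truncating $(\nu'w(M))^4$ shows that $(\nu')^4\in A$, and hence that $w(M)^{-4}\in A$. Truncating the latter shows that $\delta_0^4\in A$. We divide by $\delta_0^{4\kappa}$, truncate again, and continue in the same way. This gives $\delta_l^{2^{s+l+2}}\in A$ for $l=1,\dots,2s$ in turn. In particular $\delta_l^R\in A_0$ for all $l\geq0$. Equivalently, the monic polynomials
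\[
\varphi_l(T)=\prod_{v\in U_l}(T+v^R)
\]
have coefficients in $A_0$. The same then holds for the quotients $\varphi_0/\varphi_l$.

Let $\chi_i$ be the product of the $\varphi_0/\varphi_l$ over those $l\geq1$ with $z_i\in U_l$. By \eqref{e:lines}, for $v\in U_0$ we have $\chi_i(v^R)\neq0$ exactly when $v\in\{0,z_i\}$. Thus, for $k\geq1$,
\[
z_i^{Rk}\chi_i(z_i^R)=\sum_{v\in U_0}v^{Rk}\chi_i(v^R).
\]
The right side is a symmetric polynomial in the roots of $\varphi_0$ with coefficients in $A_0$, so it belongs to $A_0$. The claim follows with $\Theta=\prod_iz_i^R\chi_i(z_i^R)$.

\medskip
\textbf{Step 4: Recovering the bundles.}

Let $\Psi(T)=T^{q/2}+\nu_2T^{q/2-1}+\dots+\nu_q$. By Step 2, each $\nu_{2k}$ is congruent modulo $I$ to a homogeneous polynomial of weight $k$ in the $z_i$. Substituting these polynomials, we get a monic $\bar\Psi\in\F_2[z][T]$ with $\bar\Psi^R=\Psi^R$ over $H^*(M^\circ)$. Call a nonzero $v\in U_0$ \emph{good} if $\bar\Psi(v)\neq0$ in $\F_2[z]$. At most $q/2$ nonzero forms are not good. For good $v$, set
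\[
E_v(T)=\Theta\,\bar\Psi(T)^R\prod_{v'\in U_0\setminus\{v\}}(T+v')^R,\qquad\Delta_v=E_v(v).
\]
By \eqref{e:conductor}, $E_v\in A_0[T^R]$ and $\Delta_v\in A_0$. The polynomial $\Delta_v$ is nonzero and homogeneous, of weight at most $3s^3RQ$. We claim that
\begin{equation}\label{e:extract}
\Delta_v^2\,c_2(\mu_v)\in A,\qquad\Delta_vv^k\in A+I\quad\text{for all }k\geq0 .
\end{equation}

Given a class $\gamma=1+\gamma_2+\gamma_4+\cdots$ in $H^*(M^\circ)$, factor it formally as $\prod(1+\rho)$ and define
\[
K(\gamma)=\prod_\rho\bigl(1+\tau\rho^kE_v(\rho)\bigr)\in H^*(M^\circ)[\tau]/(\tau^3),
\]
where $\tau$ is an indeterminate. This is well defined by the theorem on symmetric polynomials, and zero roots do not matter since $E_v(0)=0$. The map $K$ is multiplicative, it sends fourth powers to $1$, and $K(\gamma)$ has coefficients in $A$ if $\gamma\in A$.

Take $\gamma=(\nu'w(M))^{-1}\in A$. By \eqref{e:w}, $\gamma\,\nu'\,w(X)=w(\eta)$. We have $K(\nu')=1$, because the formal roots of $\nu'$ are roots of $\Psi$. The class $w(X)$ and the contribution of the second summand of $\eta$ are fourth powers. The formal roots of $\LL_{v'}\otimes\mu_{v'}$ are $v'+\rho$, where $\rho=0$ or $\rho^3=c_2(\mu_{v'})\rho+c_3(\mu_{v'})$. In both cases $\rho^{12}=0$, so $E_v(v'+\rho)=E_v(v')$, which is $\Delta_v$ for $v'=v$ and $0$ otherwise. Therefore
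\[
K(\gamma)=\prod_{\rho}\bigl(1+\tau\Delta_v(v+\rho)^k\bigr),
\]
where $\rho$ runs over the $\kappa$ formal roots of $\mu_v$. As $\kappa$ is odd, the coefficient of $\tau$ is $\Delta_vv^k$ modulo $I$. For $k=1$ the coefficient of $\tau^2$ is $\Delta_v^2c_2(\LL_v\otimes\mu_v)$, and $c_2(\LL_v\otimes\mu_v)=c_2(\mu_v)$ because $\kappa\equiv1\pmod4$. This proves \eqref{e:extract}.

\medskip
\textbf{Step 5: Reaching the top degree.}

Let $J$ be the set of $j$ such that both $v_j$ and $v'_j$ are good, and let $\Gamma_j=\Delta_{v_j}^2\Delta_{v'_j}^2$. Then \ref{A1} holds, and \ref{A2} follows from \eqref{e:extract}.

The complement of a hyperplane of $U_0$ has $Q/2>q/2$ elements, so the good forms span $U_0$. Choose a basis of good forms, and let $\Delta$ be the product of the corresponding $\Delta_v$. By \eqref{e:extract}, the image of $\Delta\cdot\F_2[z]$ lies in $A+I$.

The polynomial $D\Delta\prod_{j\in J}\Gamma_j$ is nonzero and homogeneous. Besides $D$ it has at most $r+4m\leq3Q$ factors $\Delta_v$, so its weight is at most
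\[
2LQ+9s^3RQ^2\leq N_* .
\]
Any of its monomials thus divides $z_1^{N_1}\cdots z_r^{N_r}$. Choose one, let $f$ be the complementary monomial, and take a homogeneous $g\in A$ congruent to $\Delta f$ modulo $I$. Since $I\omega=0$, formula \eqref{e:integral} gives \ref{A3}.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:main}]
Let $M_d$ be given by Lemma~\ref{l:core}, and suppose that $\iota:M_d^\circ\to W$ is an embedding. By Lemma~\ref{l:thom} we may take $A=\iota^*H^*(W)$. Let $J$, $\Gamma_j$ and $g$ be as in Lemma~\ref{l:core}, and put $c=|J|$. Choose homogeneous classes $\tilde x_j,\tilde y_j,\tilde g\in H^*(W)$ which restrict to $\Gamma_jx_j$, $\Gamma_jy_j$ and $g$. Let $F$ be the polynomial that Proposition~\ref{p:obstruction} associates with the classes $\tilde x_j,\tilde y_j$, $j\in J$. We shall show that $F$ vanishes on $\Sigma_d^J$.

Let $\lambda\in\Sigma_d^J$. On $Y$, take the cross product of the classes $u_{\lambda_j}$ of Proposition~\ref{p:chain}, for $j\in J$, with the top classes of all the other factors, including $S^p$. Let $u\in H^*_c(M_d^\circ;\F)$ be its pullback. By \ref{P1}, \ref{P3}, \ref{P2} and Lemma~\ref{l:thom}, the class $\iota_!u$ is coherently annihilated by the $\tilde x_j+\lambda_j\tilde y_j$. Its degree is
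\[
b=2c+8(m-c)+p+q .
\]

By Proposition~\ref{p:chain} and the Cartan formula, $\prod_{j\in J}(x_j+\lambda_j^2y_j)\cdot\Sq u=a\,\omega$ for some nonzero $a\in\F$. Hence
\[
\tilde g\prod_{j\in J}(\tilde x_j+\lambda_j^2\tilde y_j)\cdot\Sq\iota_!u=a\cdot\iota_!\Bigl(\nu\,g\,\omega\prod_{j\in J}\Gamma_j\Bigr).
\]
By \ref{A3}, only the constant term of $\nu$ contributes, and the right side is a nonzero class of degree $n+q$. Comparing degrees, we find that
\[
\prod_{j\in J}(\tilde x_j+\lambda_j^2\tilde y_j)\cdot\Sq^{2c}\iota_!u\neq0 .
\]
Write $2c=b-i$. By \ref{A1}, and since $m=8q-1$ and $q\geq32$,
\[
i=8(m-c)+p+q\leq5q+9<m-q/2\leq c .
\]
Proposition~\ref{p:obstruction} now forces $F(\lambda)=0$.

A nonzero polynomial vanishing on $\Sigma_d^J$ has degree at least $|\Sigma_d|\geq d-1$. On the other hand $H^*(W)$ is a finite set and $c\leq m$, so $F$ belongs to a finite list of polynomials which does not depend on $d$ or on $\iota$. Thus $d$ is bounded.
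\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thm1}]
Let $s$ be the largest integer with $2^{2s^2+4s}\leq n$. For large $n$ we have $100s^5\leq2^s$, so Proposition~\ref{p:main} applies. By maximality $n<2^{2s^2+8s+6}$, and also $4s\leq\sqrt{8\log_2n}$. Therefore, for large $n$,
\[
q=2^{s^2-4}>\sqrt n\cdot2^{-4s-7}\geq\sqrt n\cdot8^{-\sqrt{\log_2n}} .
\]
A compact manifold of dimension at most $n+q$ embeds in a closed one of dimension $n+q$: double it if it has boundary, and multiply by a torus. The theorem follows.
\end{proof}

\section{Open manifolds}

Since the obstruction survives the removal of a point, the whole sequence can be assembled into one noncompact manifold.

\begin{cor}
For every sufficiently large $n$ there is a simply connected open smooth $n$-manifold $Z$ which admits no continuous injection into a compact manifold of dimension at most $n+\sqrt n\cdot8^{-\sqrt{\log_2n}}$. In particular, if $Z$ is homeomorphic to a leaf of a $C^0$ foliation of a compact manifold, the codimension exceeds $\sqrt n\cdot8^{-\sqrt{\log_2n}}$.
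\end{cor}

\begin{proof}
Let $Z$ be the connected sum of $\R^n$ with all the $M_d$, along a locally finite family of disjoint balls. It contains the complement of an open ball in each $M_d$. This piece is compact, so a continuous injection restricts to an embedding of it, and its interior is homeomorphic to $M_d^\circ$. Now apply Theorem~\ref{Thm1}. The inclusion of a leaf, with its leaf topology, is a continuous injection.
\end{proof}

\subsection{Remaining questions}

The growth of $e_n$ now lies between $n^{1/2-o(1)}$ and $n$.

\begin{quest}
Is $e_n=n^{1/2+o(1)}$? Is it at least true that $e_n/n\to0$?
\end{quest}

Stiefel--Whitney classes were our only means of making cohomology classes extend to the ambient manifold, so the argument says nothing when they vanish.

\begin{quest}
Is there a constant $q$ such that, for every $n$, some closed $(n+q)$-manifold contains all closed connected parallelizable $n$-manifolds?
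\end{quest}

\begin{thebibliography}{99}

\bibitem{DWY} F. Ding, S. Wang and J. Yao, \emph{On embedding all $n$-manifolds into a single $(n+1)$-manifold}, Trans. Amer. Math. Soc. \textbf{360} (2008); arXiv:math/0509579.

\bibitem{Ghys} E. Ghys, \emph{Topologie des feuilles g\'en\'eriques}, Ann. of Math. \textbf{141} (1995), 387--422.

\bibitem{Hatcher} A. Hatcher, \emph{Algebraic Topology}, Cambridge University Press, 2002.

\bibitem{KS} M. Kashiwara and P. Schapira, \emph{Sheaves on Manifolds}, Springer, 1990.

\bibitem{Kawauchi} A. Kawauchi, \emph{The imbedding problem of $3$-manifolds into $4$-manifolds}, Osaka J. Math. \textbf{25} (1988), 171--183.

\bibitem{Menino} C. Meni\~no Cot\'on, \emph{Nonperiodic leaves of codimension one foliations}, arXiv:2404.10485.

\bibitem{Shiomi} T. Shiomi, \emph{On imbedding $3$-manifolds into $4$-manifolds}, Osaka J. Math. \textbf{28} (1991), 649--661.

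\bibitem{Thom} R. Thom, \emph{Espaces fibr\'es en sph\`eres et carr\'es de Steenrod}, Ann. Sci. \'Ecole Norm. Sup. \textbf{69} (1952), 109--182.

\bibitem{Wall} C. T. C. Wall, \emph{Surgery on Compact Manifolds}, 2nd ed., Amer. Math. Soc., 1999.

\bibitem{Yalcin} E. Yal\c{c}\i n, \emph{Productive elements in group cohomology}, arXiv:1101.3834.

\end{thebibliography}

\end{document}
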